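\documentclass{amsart}
\usepackage{amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tf}{\mathrm{tf}}

\title[Lattices in products of three or more trees]{On the number of lattices in a product of three or more trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find an asymptotic formula for the number of conjugacy classes of groups acting freely and transitively on the vertices of a product of $k \ge 3$ trees of large degree $d$. We show that almost every such group is virtually a direct product of $k$ free groups. We also determine the logarithmic asymptotics of the number of torsion-free groups of this kind. Finally, we prove that there are only $d^{o(d^2)}$ of these groups in which the generators in each direction act with a bounded number of orbits on the edges in every other direction. For two trees the corresponding number is $d^{(1/2+o(1))d^2}$.
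\end{abstract}

\maketitle

\section{Introduction}

Lattices in products of two trees came to prominence through the work of Wise \cite{Wise} and of Burger and Mozes \cite{BM}, who found among them groups that are not residually finite and groups that are simple. The most tractable ones act freely and transitively on vertices. Following \cite{Caprace}, we call these BMW groups. We use the same name when there are $k$ trees, and call $k$ the rank. In rank two a BMW group is specified by a finite list of squares subject to a simple matching condition, and the freedom in choosing this list underlies most of the known constructions.

Lazarovich, Levcovitz and Margolis \cite{LLM} measured this freedom. They showed that the number of commensurability classes of BMW groups of degree $(m,n)$ lies between $(mn)^{\alpha mn}$ and $(mn)^{\beta mn}$ for some $0 < \alpha < \beta$, and that the same is true of the virtually simple ones. They also introduced a random model in which a BMW group is almost surely irreducible. In rank three and above the squares must fit together into cubes, and much less is known. There are arithmetic families and a doubling construction \cite{RSV, MV}, and there are ascending chains of lattices with non-discrete projections \cite{CV}. In the other direction, Radu \cite{Radu} used a computer search to exclude certain lattices with large local actions from a product of three $6$-regular trees. The two basic questions, of how many BMW groups of rank $k \ge 3$ there are and of what a typical one looks like, have to our knowledge remained open. We know of no previous upper bound that makes use of the cubes.

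Here we answer both questions for trees of a common large degree $d$. Write $N_k(d)$ for the number of conjugacy classes of BMW groups of rank $k$ and degree $d$, and $I(d)$ for the number of solutions of $\sigma^2 = 1$ in $\Sym(d)$. Our main result, Theorem~\ref{thm:typical}, says that for each $k \ge 3$,
\[
N_k(d) \sim \frac{k\, I(d)^{(k-1)d}}{(d!)^k} \qquad\text{as $d \to \infty$.}
\]
It also says that all but a proportion $d^{-cd}$ of these groups are semidirect products of an explicit form, and in particular are virtually direct products of $k$ free groups.

The groups that dominate this count have torsion and have very small local actions, so we also treat two classes from which they are absent. Theorem~\ref{thm:log} shows that for even $d$ the number of torsion-free BMW groups is $d^{(\frac12\lfloor k/2 \rfloor + o(1))d^2}$. So passing from two trees to three leaves the exponent unchanged. Theorem~\ref{thm:orbits} concerns the groups in which the generators in each direction have a bounded number of orbits on the edges in every other direction. In rank two there are $d^{(1/2+o(1))d^2}$ of these for even $d$. In higher rank we show that there are at most $\exp(O(d^2 \log\log d))$.

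The proofs rest on the observation that one face of a cube is determined by the other five. In Section~\ref{sec:sampling} we record all the squares that involve a small random set of generators, and show that this determines every square that can be moved to many different positions in a third direction. The idea of encoding an algebraic structure through a random subset is borrowed from Ashford and Riordan's enumeration of racks \cite{AR}. The squares that remain are governed by a forest on $k$ vertices, and the logarithmic estimates of Section~\ref{sec:log} come from counting its edges. Section~\ref{sec:orbits} deals with groups that have few local orbits. In Section~\ref{sec:typical} we show that almost every group is close to a semidirect product, and then that each defect has a cost. Two-step arguments of this kind go back to Kleitman and Rothschild \cite{KR}.

One would like to know whether rank three contains any non-arithmetic analogue of the Burger--Mozes groups, with large local actions and dense projections to all pairs of factors (see \cite{Caprace, Radu}). We do not settle this. Theorem~\ref{thm:orbits} shows that any such BMW groups are far scarcer than in rank two, but counting cannot show that there are none.

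\section{Preliminaries}

Throughout, $k \ge 2$ is fixed and $d$ is large in terms of $k$. Implied constants depend only on $k$.

\subsection{BMW groups}

Let $T$ be the $d$-regular tree, and fix a vertex $o = (o_1, \dots, o_k)$ of $T^k$. A \emph{BMW group} of rank $k$ and degree $d$ is a subgroup $\Gamma$ of $\Aut(T)^k$ that acts freely and transitively on the vertices of $T^k$. For $1 \le i \le k$, let $S_i$ be the set of $a \in \Gamma$ such that $ao$ is a neighbour of $o$ in direction $i$. Then $|S_i| = d$ and $S_i^{-1} = S_i$. We call the elements of $S_i$ \emph{letters of colour $i$}, and we write $\Gamma_i$ for the subgroup that they generate.

Let $a \in S_i$ and $b \in S_j$ with $i \ne j$. The edges from $o$ to $ao$ and $bo$ span a unique $2$-cell. So there are unique letters $a*b \in S_j$ and $b*a \in S_i$ such that
\begin{equation}\label{eq:square}
a\,(a*b) = b\,(b*a).
\end{equation}
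We call $a*b$ an \emph{entry}, and $b$ its \emph{target}. We say that $a$ \emph{moves} $b$ if $a*b \ne b$.

Identify $S_j$ with the set of neighbours of $o_j$ in $T$. Then $b \mapsto a*b$ is the permutation induced by $a^{-1}$, and so
\begin{equation}\label{eq:inverse}
a^{-1}*(a*b) = b.
\end{equation}
Letting both sides of~\eqref{eq:square} act on a letter $c$ of a third colour gives
\begin{equation}\label{eq:cube}
(a*b)*(a*c) = (b*a)*(b*c).
\end{equation}
This is a coloured form of Rump's cycle set identity \cite{Rump}.

Number each $S_i$ from $1$ to $d$. The resulting \emph{table} of $\Gamma$ consists of the inversion $a \mapsto a^{-1}$ together with all the entries. Since $T^k$ is simply connected and its $1$-skeleton is the Cayley graph of $\Gamma$, the table gives a presentation of $\Gamma$.

An isomorphism of BMW groups that respects the sets $S_i$ induces an automorphism of $T^k$ that preserves directions. Conversely, if two BMW groups are conjugate in $\Aut(T)^k$, then they are conjugate by an element that fixes $o$. Hence conjugacy classes of BMW groups correspond to orbits of the renumbering group $\Sym(d)^k$ on tables. We write $N_k(d)$ for the number of classes, and $N_k^{\tf}(d)$ for the number of torsion-free ones. These differ from the corresponding numbers of tables by a factor of at most $(d!)^k = \exp(O(d\log d))$.

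\begin{example}\label{eg:split}
Let $W$ be the free product of $d$ copies of $\ZZ/2$. Let $F$ be a free product of copies of $\ZZ/2$ and $\ZZ$ whose standard symmetric generating set has $d$ elements. Both groups have Cayley graph $T$. Given a homomorphism $\rho : F \to \Sym(d)^{k-1}$, let $F$ act on $W^{k-1}$ by permuting the generators of each factor. Then $W^{k-1} \rtimes_\rho F$ is a BMW group of rank $k$. We call these groups \emph{split}, and we call the colour of the generators of $F$ the \emph{hub}; any of the $k$ colours may be the hub. A split group contains $W^{k-1} \times \ker\rho$ with finite index, so it is virtually a direct product of $k$ free groups.
\end{example}

\subsection{Squares and codes}

For $i < j$, we call $S_i \times S_j$ the \emph{face} $ij$, and its elements \emph{corners}. The entries \emph{at} the corner $(a,b)$ are $a*b$ and $b*a$. Define
\[
\phi(a,b) := (a^{-1}, a*b) \quad\text{ and }\quad \psi(a,b) := (b*a, b^{-1}).
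\]
These are the pairs of edge labels that the $2$-cell spanned by $a$ and $b$ presents at the vertices $ao$ and $bo$. Rearranging~\eqref{eq:square} gives
\begin{equation}\label{eq:far}
(b*a)*b^{-1} = (a*b)^{-1}.
\end{equation}
It follows that $\phi$ and $\psi$ are commuting involutions, and that
\[
\phi\psi(a,b) = \big((b*a)^{-1}, (a*b)^{-1}\big).
\]
A \emph{square} is an orbit of $\langle \phi, \psi \rangle$, so it has $1$, $2$ or $4$ corners. An entry $a*b$ is \emph{trivial} if it is equal to $b$ or $b^{-1}$.

\begin{lem}\label{lem:squares}
Let $Q$ be a square with $q$ corners, and let $(a,b) \in Q$.
\begin{enumerate}
\item The inversion and the entries at $(a,b)$ determine $Q$ and the entries at all of its corners.
\item At most $q/2$ of the two entries at $(a,b)$ are nontrivial.
\item If $\Gamma$ is torsion-free, then $q = 4$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), note that the relations at the other corners are rearrangements of~\eqref{eq:square}.

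If $\phi$ fixes $(a,b)$, then $a^2 = 1$ and $a*b = b$. If $\psi$ fixes it, then $b^2 = 1$ and $b*a = a$. If $\phi\psi$ fixes it, then $a*b = b^{-1}$ and $b*a = a^{-1}$, and so $(ab^{-1})^2 = 1$. Statements (2) and (3) follow.
\end{proof}

\begin{ntn}
We bound numbers of tables by specifying them in stages. Suppose that the inversion and some further data have been specified, and let $\Omega$ be a set of corners. A \emph{code} on $\Omega$ selects some corners of $\Omega$. For each entry at a selected corner, it either names one of at most six fixed rules for computing that entry from the earlier data, or declares the entry \emph{free} and records its value. Two of the rules are always ``$a*b = b$'' and ``$a*b = b^{-1}$''. The number of codes on $\Omega$ with at most $f$ free entries is at most
\begin{equation}\label{eq:codes}
50^{|\Omega|}\, d^{f}.
\end{equation}
If $\Omega$ is a union of squares, we may select one corner from each of them. So by Lemma~\ref{lem:squares}, the entries on $\Omega$ are determined by a code with at most $|\Omega|/2$ free entries.
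\end{ntn}

\subsection{Involutions}

Let $I(n)$ be the number of solutions of $\sigma^2 = 1$ in $\Sym(n)$, with $I(0) = 1$. Chowla, Herstein and Moore \cite{CHM} proved that $I(n) \ge \sqrt{n}\, I(n-1)$, and that $I(n) \sim (4e)^{-1/4} (n/e)^{n/2} e^{\sqrt{n}}$. Since $n!/(n-m)! \ge (n/e)^m$, and by Stirling's formula, we have
\begin{equation}\label{eq:I}
I(n-m) \le (e/n)^{m/2} I(n) \quad (0 \le m \le n)
\qquad\text{and}\qquad
\frac{n!}{I(n)^2} = O\big(\sqrt{n}\, e^{-2\sqrt{n}}\big).
\end{equation}
Every permutation is a product of two involutions, so $n! \le I(n)^2$ for all $n$.

\begin{lem}\label{lem:partition}
If $\Pp$ is a partition of a set of size $n \ge 1$, then
\[
\prod_{P \in \Pp} I(|P|) \le (e/n)^{(|\Pp| - 1)/2} I(n).
\]
\end{lem}
\begin{proof}
By~\eqref{eq:I} and induction, it suffices to show that $I(a)I(b) \le I(a+b-1)$ for $a, b \ge 1$. Take sets of sizes $a$ and $b$ that meet in one point $v$, and an involution of each. If one of the two involutions fixes $v$, form their product. If they send $v$ to points $p \ne v$ and $q \ne v$, replace the transpositions $(v\,p)$ and $(v\,q)$ with $(p\,q)$ and keep all the others. In either case we obtain an involution of the union, and it determines the original pair.
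\end{proof}

\section{Sampling}\label{sec:sampling}

In this section we use~\eqref{eq:cube} to show that most of a table can be recovered from a small part of it.

\begin{dfn}
Fix $M \ge 1$. Let $a$ be a letter, and let $l$ be a colour other than that of $a$. We say that $a$ is \emph{$l$-mobile} if the set $S_l * a := \{w*a : w \in S_l\}$ has at least $M$ elements.

Let $R$ be a set of letters. An \emph{$R$-entry} is an entry $a*b$ with $a \in R$ or $b \in R$. An entry $a*b$ is \emph{forced by $R$} if there is a letter $w$, of a colour different from those of $a$ and $b$, such that $w \in R$, $a*w \in R$, and at least one of $w*a$ and $w*b$ belongs to $R$.
\end{dfn}

If $w$ is such a letter, then by~\eqref{eq:cube} the entry $a*b$ is the unique solution $v$ of
\[
(a*w)*v = (w*a)*(w*b).
\]
This equation involves only $R$-entries. So $R$ and the $R$-entries determine which entries are forced by $R$, and also determine their values.

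\begin{lem}\label{lem:sampling}
Suppose that $0 < \varepsilon \le 1$ and $M \ge 9\varepsilon^{-3}\log d$. For every table there is a set $R$ of at most $2\varepsilon kd$ letters with the following property: if $a$ or $b$ is $l$-mobile for some colour $l$ different from those of $a$ and $b$, then $a*b$ is forced by $R$. There are at most $2^{kd} d^{4\varepsilon k^2d^2}$ possibilities for $R$ and the $R$-entries.
\end{lem}
\begin{proof}
Put each letter into $R$ independently with probability $\varepsilon$. Fix $a$, $b$ and $l$ as in the statement, and let $x \in \{a,b\}$ be $l$-mobile. Choose at least $M$ letters $w \in S_l$ for which the letters $w*x$ are distinct. The map $w \mapsto a*w$ is a permutation of $S_l$, so each of the sets $\{w, a*w, w*x\}$ meets at most two of the others. Hence at least $M/3$ of these sets are pairwise disjoint.

Each of them is contained in $R$ with probability at least $\varepsilon^3$, and in that case $a*b$ is forced by $R$. So $a*b$ fails to be forced with probability at most $\exp(-\varepsilon^3M/3) \le d^{-3}$. There are at most $k^2d^2$ entries, and $|R| > 2\varepsilon kd$ with probability at most $1/2$. Thus a suitable $R$ exists once $d > 2k^2$. The last assertion holds because there are at most $2|R|kd$ $R$-entries.
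\end{proof}

From now on, except in Theorem~\ref{thm:orbits}(\ref{it:spread}), we take $M := \lceil 9(\log d)^4 \rceil$. For each table we fix a set $R$ as in Lemma~\ref{lem:sampling}, with $\varepsilon = 1/\log d$.

\begin{dfn}
A letter has \emph{type $j$} if $j$ is the only colour for which it is mobile. It has \emph{type $0$} if it is mobile for no colour, and \emph{type $\infty$} if it is mobile for two or more. The \emph{outline} of a table consists of
\begin{enumerate}
\item the inversion, the set $R$ and the $R$-entries;
\item for each letter, the set of colours for which it is mobile; and
\item all entries $a*b$ such that $a \in S_i$ and $b$ is not $i$-mobile.
\end{enumerate}
An entry $a*b$ with $a \in S_i$ and $b \in S_j$ is \emph{open} if $b$ has type $i$ and $a$ has type $j$ or $0$.
\end{dfn}

\begin{lem}\label{lem:outline}
There are at most $\exp(O(d^2\log\log d))$ outlines. The outline of a table determines every entry that is not open.
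\end{lem}
\begin{proof}
By Lemma~\ref{lem:sampling}, there are $\exp(O(d^2))$ possibilities for items (1) and (2). If $b$ is not $i$-mobile, then there are at most $d^M$ possibilities for $S_i*b$, and then at most $M^d$ for the entries $a*b$ with $a \in S_i$. So there are at most $(d^MM^d)^{k^2d}$ possibilities for item (3). This proves the first assertion.

Let $a \in S_i$ and $b \in S_j$. If $b$ is not $i$-mobile, then $a*b$ is part of the outline. If $a$ or $b$ is mobile for a colour outside $\{i,j\}$, then $a*b$ is forced by $R$. In the remaining case $a*b$ is open.
\end{proof}

\section{Logarithmic asymptotics}\label{sec:log}

We now estimate the number of ways to fill in the open entries, and show that the estimate is sharp to leading order.

\begin{thm}\label{thm:log}
For each $k \ge 2$ we have
\[
\log N_k(d) = \tfrac{k-1}{2}\, d^2\log d + O(d^2\log\log d),
\]
and, for even $d$,
\[
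\log N_k^{\tf}(d) = \tfrac12 \lfloor k/2 \rfloor\, d^2\log d + O(d^2\log\log d).
\]
\end{thm}

The upper bounds need two lemmas and the following notation.

\begin{ntn}\label{ntn:graph}
Fix an outline. Choose one letter of each colour, uniformly and independently, and let $\tau(i)$ be the type of the letter of colour $i$. Form a directed graph on $\{1, \dots, k\}$ with an arrow $i \to j$ whenever $\tau(i) = j$ and $\tau(j) \in \{i, 0\}$. Let $G(\tau)$ be the underlying simple graph. Write $e_{ij}$ for the probability that $ij$ is an edge of $G(\tau)$, and $e'_{ij}$ for the expected number of arrows between $i$ and $j$. Then the face $ij$ has exactly $e_{ij}d^2$ corners at which some entry is open, and exactly $e'_{ij}d^2$ open entries.
\end{ntn}

\begin{lem}\label{lem:fill}
Fix an outline and a set $\Ff$ of faces. Among tables with this outline, the number of possibilities for the entries on the faces in $\Ff$ is at most $50^{k^2d^2} d^{f}$, where $f = \frac12 d^2\sum_{ij \in \Ff} e_{ij}$. Among tables of torsion-free groups, the same holds with $f = \frac14 d^2\sum_{ij \in \Ff} e'_{ij}$.
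\end{lem}
\begin{proof}
In each square, select a corner with the fewest open entries. Declare an entry there free if it is open and nontrivial, and otherwise read it from the outline or use one of the two standard rules. By Lemma~\ref{lem:squares}, the resulting code determines the entries on these faces.

Consider a square with $q$ corners. It contributes no free entries unless each of its corners has an open entry, and it never contributes more than $q/2$. This gives the first value of $f$. In the torsion-free case $q = 4$, so the selected corner carries at most a quarter of the open entries of the square. This gives the second. Now apply~\eqref{eq:codes}.
\end{proof}

\begin{lem}\label{lem:forest}
There are at most $2\lfloor k/2 \rfloor$ arrows, and $G(\tau)$ has at most $k-1$ edges. If $k \ge 3$ and $G(\tau)$ has $k-1$ edges, then it is a star whose central vertex is the only $c$ with $\tau(c) = 0$.
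\end{lem}
\begin{proof}
Each vertex emits at most one arrow. If every vertex emits one, then none has type $0$. The arrows then come in opposite pairs, so $k$ is even. This proves the first assertion.

A vertex $i$ with $\tau(i) \ne 0$ can be adjacent only to $\tau(i)$, and no two vertices of type $0$ are adjacent. So each component of $G(\tau)$ is a point, a single edge, or a star with one vertex of type $0$ at its centre. The other assertions follow.
\end{proof}

For the lower bound we adapt the usual estimate for the number of Latin squares (see \cite[Chapter~17]{vLW}). It uses the Egorychev--Falikman theorem \cite{Egorychev, Falikman}, in the following form: an $r$-regular bipartite multigraph with $n$ vertices on each side has at least $r^n n!/n^n$ perfect matchings.

\begin{prop}\label{prp:two}
For even $d$, there are at least $\exp(\frac12 d^2\log d - O(d^2))$ tables of torsion-free BMW groups of rank two in which $\Gamma_1$ has at most two orbits on $S_2$ and $\Gamma_2$ has at most two orbits on $S_1$.
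\end{prop}
\begin{proof}
Let $n = d/2$, and let $P$ and $Q$ be sets of size $n$. Fix $x_1 \in P$ and $y_1 \in Q$. Choose permutations $\sigma_y$ of $P$ for $y \in Q$, with $\sigma_{y_1}$ equal to a fixed $n$-cycle. Form the $n$-regular bipartite multigraph on two copies of $P$ that has one edge from $x$ to $x' := \sigma_y(x)$ for each $(x,y) \in P \times Q$.

Removing perfect matchings one at a time shows that this graph has at least $(n!)^{2n}n^{-n^2}$ proper edge-colourings by $Q$. Write $y'$ for the colour of the edge indexed by $(x,y)$. For a proportion $1/n!$ of the colourings, the permutation $y \mapsto y'$ at $x = x_1$ is a fixed $n$-cycle, and we use only these.

The three maps that send $(x,y)$ to $(x',y)$, to $(x,y')$ and to $(x',y')$ are bijections of $P \times Q$. So the presentation complex of $\langle P \sqcup Q \mid xy = y'x' \rangle$ is a one-vertex square complex whose link is complete bipartite. Its universal cover is therefore $T \times T$ (see \cite{BM, Wise}), and the group is a torsion-free BMW group.

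By the choice of the two $n$-cycles, $Q$ lies in a single $\Gamma_1$-orbit and $P^{-1}$ lies in a single $\Gamma_2$-orbit. By~\eqref{eq:far}, so do $Q^{-1}$ and $P$ respectively. Different choices give different tables, and the number of choices is at least $(n!)^{3n-2}n^{-n^2} = \exp(2n^2\log n - O(n^2))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Lemma~\ref{lem:forest} gives $\sum_{i<j} e_{ij} \le k-1$ and $\sum_{i<j} e'_{ij} \le 2\lfloor k/2 \rfloor$. So the upper bounds follow from Lemmas \ref{lem:outline}~and~\ref{lem:fill}.

Taking $F = W$ in Example~\ref{eg:split} gives $I(d)^{(k-1)d}$ tables. Since $\log I(d) = \frac12 d\log d + O(d)$, this gives the first lower bound. For the second, take direct products of $\lfloor k/2 \rfloor$ groups from Proposition~\ref{prp:two}, together with a free group of rank $d/2$ if $k$ is odd.
\end{proof}

\section{Groups with few local orbits}\label{sec:orbits}

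Proposition~\ref{prp:two} shows that in rank two we can require the local actions to have at most two orbits without changing the leading term. We show next that in higher rank this requirement removes the leading term altogether.

\begin{thm}\label{thm:orbits}
Let $k \ge 3$.
\begin{enumerate}
\item\label{it:orbits} The number of conjugacy classes of BMW groups in which $\Gamma_l$ has at most $r$ orbits on $S_j$ for all $j \ne l$ is at most $\exp(O(d^2\log\log d + rd\log d))$.
\item\label{it:spread} For $1 \le M \le d$, the number of classes in which $|S_l*a| \ge M$ for all $l$ and all letters $a \notin S_l$ is at most $\exp(O(M^{-1/3}d^2(\log d)^{4/3}))$.
\end{enumerate}
\end{thm}
\begin{proof}
(\ref{it:orbits}) Fix an outline and distinct colours $i$ and $j$. By Lemma~\ref{lem:outline}, it suffices to show that there are at most $(d!)^r d^{3d}$ possibilities for the entries $y*p$ with $y \in S_j$ and $p \in S_i$.

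Choose a third colour $l$, and let $E$ be the set of letters in $S_i$ that are not $l$-mobile. The outline determines
\begin{equation}\label{eq:known}
z*p \quad (z \in S_l,\ p \in E) \qquad\text{and}\qquad y*p \quad (y \in S_j,\ p \in S_i \setminus E).
\end{equation}
Choose a rooted spanning tree in each orbit of $\Gamma_l$ on $S_j$. For each root $y$, record the permutation $p \mapsto y*p$ of $S_i$. For each other letter $y' \in S_j$, record its parent $y$, a letter $z \in S_l$ with $y' = z*y$, and the letter $z' := y*z$. There are at most $(d!)^r d^{3d}$ such records.

We show by induction along the trees that the outline and the record determine every entry $y'*q$ with $q \in S_i$. By~\eqref{eq:known} we may assume that $q \in E$. Then $p := z^{-1}*q$ is known, and so is $v := y*p$ by the inductive hypothesis. Equation~\eqref{eq:cube} gives $y'*q = z'*v$.

Now use~\eqref{eq:known} to check whether some $u \in S_i \setminus E$ satisfies $(y')^{-1}*u = q$. If so, then $y'*q = u$. If not, then $y'*q$ lies in $E$. It is then the unique $u \in E$ with $(z')^{-1}*u = v$, which can also be found from~\eqref{eq:known}.

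(\ref{it:spread}) Put $\varepsilon := (9M^{-1}\log d)^{1/3}$. If $\varepsilon > 1$, the bound holds because there are only $\exp(O(d^2\log d))$ tables. Otherwise, Lemma~\ref{lem:sampling} provides a set $R$ that forces every entry. So there are at most $(d!)^k2^{kd}d^{4\varepsilon k^2d^2}$ tables of the given kind.
\end{proof}

\begin{rmk}
Let $H_i$ be the closure of the $i$th projection of $\Gamma$. Suppose that the stabiliser of $o_i$ in each $H_i$ is transitive on the neighbours of $o_i$, and that $\Gamma$ has dense image in $\prod_{i \ne l} H_i$ for each $l$. Since $\Gamma_l$ is the stabiliser of $(o_i)_{i \ne l}$ in $\Gamma$, it is then transitive on each $S_j$ with $j \ne l$. So Theorem~\ref{thm:orbits}(\ref{it:orbits}) applies to such groups with $r = 1$. Comparing with Theorem~\ref{thm:log}, we see that at most a proportion $d^{-(1/2 - o(1))d^2}$ of the BMW groups of rank two and degree $d$ occur as $\langle S_1, S_2 \rangle$ in such a group of rank three and degree $d$.
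\end{rmk}

\section{The typical lattice}\label{sec:typical}

In this section we prove the main result. We assume throughout that $k \ge 3$, and we write
\[
A := I(d)^{(k-1)d} = \exp\big(\tfrac{k-1}{2}d^2\log d + O(d^2)\big).
\]

\begin{thm}\label{thm:typical}
For each $k \ge 3$,
\[
N_k(d) = \big(k + O(e^{-\sqrt{d}})\big)\, \frac{I(d)^{(k-1)d}}{(d!)^k}.
\]
Moreover, there is a constant $\kappa > 0$ such that, for large $d$, all but a proportion $d^{-\kappa d}$ of the conjugacy classes of BMW groups of rank $k$ and degree $d$ are split. In particular, almost all of them are virtually direct products of $k$ free groups.
\end{thm}

The proof needs two further lemmas. The first says that for almost every table there is a colour whose removal leaves very little information. When one colour has been chosen as the hub, we call the other colours and their letters \emph{outer}. The \emph{outer part} of a table consists of the inversion on outer letters and the entries involving two outer letters.

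\begin{lem}\label{lem:stability}
Fix $0 < \eta \le 1/2$. There are sets $\Yy_1, \dots, \Yy_k$, each of size at most $d^{(k^3\eta/2 + o(1))d^2}$, with the following property. For large $d$, all but at most $Ad^{-\eta d^2/3}$ tables have a colour $c$ such that the outer part for the hub $c$ belongs to $\Yy_c$.
\end{lem}
\begin{proof}
By Lemmas \ref{lem:outline}~and~\ref{lem:fill}, for large $d$ at most $Ad^{-\eta d^2/3}$ tables have an outline with $\sum_{i<j} e_{ij} < k-1-\eta$.

Consider any other outline. By Lemma~\ref{lem:forest}, the graph $G(\tau)$ has $k-1$ edges with probability at least $1 - \eta$. So there is a colour $c$ such that $\tau(c) = 0$ with probability at least $1/(2k)$. Let $i, j \ne c$. The event that $ij$ is an edge is independent of $\tau(c)$. If it occurs and $\tau(c) = 0$, then $G(\tau)$ has fewer than $k-1$ edges, by Lemma~\ref{lem:forest} again. Hence $e_{ij} \le 2k\eta$.

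So the sum of the $e_{ij}$ over the faces not involving $c$ is at most $k^3\eta$. Let $\Yy_c$ consist of the outer parts of all tables whose outlines lead to the colour $c$. Lemmas \ref{lem:outline}~and~\ref{lem:fill} give the required bound on $|\Yy_c|$.
\end{proof}

To count conjugacy classes rather than tables, we keep track of symmetries. A \emph{pair} consists of a table together with an element $\pi$ of its stabiliser in $\Sym(d)^k$. Each conjugacy class accounts for exactly $(d!)^k$ pairs.

\begin{ntn}\label{ntn:defect}
Fix a pair and a hub. To simplify notation we take the hub to be $k$.

Let $U$ be the set of letters in $S_k$ that are moved neither by $\pi$ nor by any outer letter, and let $V := S_k \setminus U$. For outer $i$, let $G_i$ be the set of $x \in S_i$ such that $x = x^{-1}$ and $x$ is moved neither by $\pi$ nor by any outer letter of another colour. Let $Z_i := S_i \setminus G_i$ and $Z := \bigcup_i Z_i$. Put
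\[
u := |U|, \quad t := |V|, \quad g_i := |G_i|, \quad m := |Z| \quad\text{and}\quad s := m + t.
\]
We call $s$ the \emph{defect}. The corners in $G_i \times U$ are \emph{good}, and the other corners of $S_i \times S_k$ are \emph{bad}.
\end{ntn}

By~\eqref{eq:far}, the set $U$ is closed under inversion. If $z \in U$ and $x$ is outer, then~\eqref{eq:square} gives $z*x = z^{-1}xz$. So $x \mapsto z*x$ commutes with inversion, and it commutes with $\pi$ because $\pi$ fixes $z$. For outer letters $x$ and $y$ of different colours, \eqref{eq:cube} gives
\begin{equation}\label{eq:auto}
(z*y)*(z*x) = z*(y*x) \qquad (z \in U).
\end{equation}
Hence $x \mapsto z*x$ preserves $G_i$. It follows that the good corners form a union of squares, and therefore so do the bad ones.

The entries at good corners amount to a permutation of each $G_i$ for each $z \in U$, with inverse letters giving inverse permutations. Since $n! \le I(n)^2$, once the inversion and the sets $U$ and $G_i$ are given, there are at most $\prod_i I(g_i)^u$ possibilities for these entries.

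Finally, $s = 0$ if and only if $\pi = 1$ and the table is that of a split group with hub $k$.

\begin{lem}\label{lem:bad}
Let $\gamma := 1/(64k^2)$. Suppose that the inversion, $\pi$, $U$, the outer part and the entries at good corners are given, and that $s \ge 1$. For large $d$, the number of possibilities for the entries at bad corners is at most
\[
A\, d^{-\gamma sd} \prod_{i<k} I(g_i)^{-u}.
\]
\end{lem}
\begin{proof}
Let $i$ and $l$ be distinct outer colours. The \emph{moves} on the face $ik$ are the permutations $(x,z) \mapsto (w*x, w*z)$ for $w \in S_l$, together with $\pi$ and $\pi^{-1}$ acting on both coordinates. Moves fix every good corner, so they permute the bad ones. Call a corner $(x,z)$ of this face \emph{light} if some move does not fix it, or if $z \in U$ and $x \ne x^{-1}$. Light corners are bad.

We claim that $i$ and $l$ can be chosen so that there are at least $ds/(8k^2)$ light corners. First suppose that $t \ge s/(4k)$. Then at least $t/k$ letters of $V$ are moved by $\pi$, or at least $t/k$ are moved by letters of a single outer colour $l$. Either way we obtain at least $ds/(4k^2)$ light corners.

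Now suppose that $t < s/(4k)$. Since $s \le kd$, we have $u \ge d/2$ and $m \ge s/2$. If at least $s/4$ letters of $Z$ are moved by $\pi$ or by an outer letter, then for some $i$ and $l$ at least $s/(4k^2)$ letters of $S_i$ are moved by $\pi$ or by a letter of $S_l$. Each of them lies in $d$ light corners. Otherwise, some $S_i$ contains at least $s/(4k)$ letters with $x \ne x^{-1}$, and each of these lies in at least $u$ light corners. This proves the claim.

Record such $i$ and $l$. For each outer colour $j \ne i$, specify the entries at the bad corners of the face $jk$ by a code in which the number of free entries is at most half the number of those corners. All entries outside the face $ik$ are now known, and so the moves are known.

The entries at a corner $(x,z)$ of the face $ik$ now determine those at its image under any move. For $\pi^{\pm 1}$ this is clear. For $w \in S_l$, it follows from
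\[
(w*x)*(w*z) = (x*w)*(x*z) \quad\text{and}\quad (w*z)*(w*x) = (z*w)*(z*x).
\]
Call two squares adjacent if a move takes a corner of one to a corner of the other. This divides the bad squares of the face $ik$ into connected \emph{classes}. By Lemma~\ref{lem:squares}(1), the entries at one corner of a class determine the whole class and all its entries. So we need only select one corner in each class.

Consider a class with $q$ corners in total. By Lemma~\ref{lem:squares}(2), it needs at most $q/2$ free entries. We show that $q/4$ suffice if it contains a light corner $(x,z)$. There are three cases.

Case~1: the class contains at least two squares. Select a corner of the smallest one. That square has at most $q/2$ corners, so Lemma~\ref{lem:squares}(2) gives at most $q/4$ free entries.

Case~2: the class is a single square, and some move does not fix $(x,z)$. Select $(x,z)$, and let $(\bar{x}, \bar{z})$ be its image under the first such move in a fixed ordering. Then $(\bar{x}, \bar{z})$ is the image of $(x,z)$ under $\phi$, $\psi$ or $\phi\psi$. These three possibilities give, respectively,
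\[
x*z = \bar{z}; \qquad z*x = \bar{x}; \qquad x*z = \bar{z}^{-1} \text{ and } z*x = \bar{x}^{-1}.
\]
We include these formulas among the rules. If $q = 4$, at most one entry is left free. If $q = 2$, then either $\phi\psi$ fixes $(x,z)$ and both entries are trivial, or $\phi\psi(x,z) = (\bar{x}, \bar{z})$ and the rules give both entries.

Case~3: the class is a single square, $z \in U$ and $x \ne x^{-1}$. Select $(x,z)$. The entry $x*z = z$ is trivial, and $\phi$ does not fix $(x,z)$. If $q = 4$, at most one entry is free. If $q = 2$, then $\psi$ or $\phi\psi$ fixes $(x,z)$, and so $z*x$ is trivial as well.

The total number of bad corners is $B := mu + (k-1)dt$, and $B \le kds$. We have used at most $B/2 - ds/(32k^2) = B/2 - 2\gamma sd$ free entries. So by~\eqref{eq:codes}, the number of possibilities is at most $k^2 50^{B} d^{B/2 - 2\gamma sd}$.

By~\eqref{eq:I} we have $I(g_i) \le (e/d)^{|Z_i|/2}I(d)$ and $d^{d/2} \le e^{d/2}I(d)$. Hence
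\[
d^{B/2}\prod_{i<k} I(g_i)^u \le e^{B/2}A.
\]
Since $k^2(50\sqrt{e})^{kds} \le d^{\gamma sd}$ for large $d$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
Call a pair \emph{standard} if its table is that of a split group and $\pi = 1$. We count the standard pairs first.

Fix the hub. At most $d^{2j}$ inversions on the letters of that colour have exactly $j$ transpositions. Each gives $I(d)^{(k-1)(d-2j)}(d!)^{(k-1)j}$ homomorphisms $\rho$ in Example~\ref{eg:split}. The term $j = 0$ is $A$, so by~\eqref{eq:I} the total is $(1 + O(e^{-\sqrt{d}}))A$. The only table that is split for two different hubs is that of $W^k$. Hence there are $(k + O(e^{-\sqrt{d}}))A$ standard pairs.

Each conjugacy class accounts for $(d!)^k$ pairs, and all the pairs of a non-split class are non-standard. So it remains to prove that there are $O(Ad^{-\gamma d/2})$ non-standard pairs. Put
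\[
\varepsilon := \gamma/10, \qquad \delta := \varepsilon/4 \qquad\text{and}\qquad \eta := \gamma\delta/k^3.
\]
The exceptional tables of Lemma~\ref{lem:stability} account for at most $(d!)^kAd^{-\eta d^2/3}$ pairs, which is negligible. By symmetry, it therefore suffices to count the pairs whose outer part for the hub $k$ lies in $\Yy_k$, and whose defect $s$ for that hub is positive.

First consider those with $s \ge \delta d$. There are at most $d^{(\gamma\delta/2 + o(1))d^2}$ choices for the outer part, the inversion, $\pi$ and $U$. There are then at most $\prod_i I(g_i)^u$ choices for the entries at good corners. By Lemma~\ref{lem:bad}, the number of these pairs is at most
\[
d^{(\gamma\delta/2 + o(1))d^2} \cdot Ad^{-\gamma\delta d^2},
\]
which is again negligible.

Now fix $s$ with $1 \le s < \delta d$, so that $u \ge d/2$ and each $g_i \ge d/2$. We specify a pair of defect $s$ in seven steps.
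\begin{enumerate}
\item Specify the set $Z \cup V$ and the restrictions to it of $\pi$ and of the inversion. There are at most $(kd)^{3s}$ choices. This determines $\pi$, $U$, the sets $G_i$, and the inversion outside $U$.

\item Specify the inversion on $U$. If it has $j$ transpositions, there are at most $d^{2j}$ choices. By a fixed rule, pick a subset $U_0$ of $U$ that is closed under inversion and satisfies $\varepsilon d \le |U_0| \le \varepsilon d + 2$.

\item For each outer $i$, specify the partition $\Pp_i$ of $G_i$ into orbits of $\langle U_0 \rangle$. If $J := \sum_i (|\Pp_i| - 1)$, there are at most $(J+1)^{kd} \le 2^{Jkd}$ choices.

\item Specify the entries at good corners. The letters of $U_0$ preserve each part of each $\Pp_i$, so Lemma~\ref{lem:partition} applies to them. At least $j - |U_0|/2$ of the $j$ transpositions lie outside $U_0$, and for these we use that $g_1! \le d^{-3}I(g_1)^2$ for large $d$. So the number of choices is at most
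\[
(2e/d)^{J\varepsilon d/2}\; d^{-3\max\{0,\, j - |U_0|/2\}} \prod_{i<k} I(g_i)^u.
\]

\item Specify $z*x$ for all $z \in U_0$ and $x \in Z$. There are at most $d^{2\varepsilon ds}$ choices.

\item Specify the entries $y*x$ for which $x \in Z$, and $y$ either belongs to $Z$ or is the first letter of a part of some $\Pp_i$. There are at most $d^{s(s+J+k)}$ choices. The letters of $U_0$ now act in a known way on all outer letters, so~\eqref{eq:auto} determines $y*x$ for all outer $y$ and all $x \in Z$. For outer $x \notin Z$ we have $y*x = x$. Thus the outer part is determined.

\item Specify the entries at bad corners. Lemma~\ref{lem:bad} bounds the number of choices.
\end{enumerate}
For large $d$, the factors that depend on $j$ have sum
\[
\sum_{j \ge 0} d^{2j - 3\max\{0,\, j - |U_0|/2\}} \le d^{2\varepsilon d}.
\]
Since $s < \varepsilon d/4$, the factors that depend on $J$ have sum
\[
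\sum_{J \ge 0} \big(2^{kd}(2e/d)^{\varepsilon d/2}d^{s}\big)^J \le 2.
\]
The products $\prod_i I(g_i)^{\pm u}$ from steps (4) and (7) cancel. So the number of pairs of defect $s$ is at most
\[
2(kd)^{3s}\, d^{2\varepsilon d + 2\varepsilon ds + s(s+k)} \cdot Ad^{-\gamma sd}.
\]
As $4\varepsilon + \delta < \gamma/2$, this is at most $Ad^{-\gamma sd/2}$ for large $d$. Summing over $s \ge 1$ gives $O(Ad^{-\gamma d/2})$, as required.
\end{proof}

\begin{rmk}
Split groups have torsion, so Theorem~\ref{thm:typical} does not describe the typical torsion-free BMW group. For those we have obtained only the leading term given by Theorem~\ref{thm:log}. We also do not know whether the bound $\exp(O(d^2\log\log d))$ that Theorem~\ref{thm:orbits}(\ref{it:orbits}) gives for $r = 1$ can be improved to $\exp(o(d^2))$.
\end{rmk}

\end{document}
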